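# A short proof of the equilibrium law for Plateau borders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maggi, Novack and Restrepo proved that the wet and dry interfaces of an energy-minimizing soap film meet tangentially, with sharp $C^{1,1}$ regularity. We give a much shorter proof of this theorem and of the compactness and existence theorems that accompany it. Their theory of essential partitions is not needed. Regularity follows from two pointwise energy comparisons, and compactness from the convergence of traces of a single sequence of sets.

## 1. Setting and results

Let $n\ge1$, let $W\subset\mathbb R^{n+1}$ be compact, and put $\Omega=\mathbb R^{n+1}\setminus W$. For points of $\mathbb R^{n+1}$, "a.e." refers to $\mathcal H^n$, and "closed" means relatively closed in $\Omega$. For a Borel set $A$, write $\theta_A$ for its Lebesgue density, $A^{(t)}=\{\theta_A=t\}$, $\partial^eA$ for the complement of $A^{(0)}\cup A^{(1)}$, and $\partial^*A$ for its reduced boundary in the open set under discussion.

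Let $\mathcal C$ be a family of smooth embedded loops in $\Omega$ that contains every such loop homotopic in $\Omega$ to one of its members. Let $\ell$ be the infimum of $\mathcal H^n(S)$ over closed sets meeting every loop of $\mathcal C$. We assume $\ell<\infty$.

The following definitions are those of [MNR]. Let $\mathbb D$ be the unit disc of $\mathbb R^n$. A *tube* is a set $T=\Phi(\mathbb S^1\times\mathbb D)$, where $\Phi$ smoothly embeds $\mathbb S^1\times\overline{\mathbb D}$ in $\Omega$ and $\Phi(\cdot,0)\in\mathcal C$. Its slices are $T_s=\Phi(\{s\}\times\mathbb D)$. A Borel set $S$ *spans* if, for every tube and almost every $s$, a.e. $x\in T_s$ has a *witness*, that is, a Borel set $A\subset T$ with
$$x\in\partial^eA,\qquad T\cap\partial^eA\subset S\cup T_s\quad\text{a.e.}$$

A *pair* $(K,E)$ consists of Borel subsets of $\Omega$ such that $E$ has locally finite perimeter in $\Omega$ and $\partial^*E\subset K$ a.e. It is a *film* if $K\cup E^{(1)}$ spans. Its energy is $\mathcal F(K,E)=\mu_{K,E}(\Omega)$, where
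$$\mu_{K,E}=\mathcal H^n\llcorner\partial^*E+2\,\mathcal H^n\llcorner(K\cap E^{(0)})=2(1-\theta_E)\,\mathcal H^n\llcorner K.\tag{1}$$
Let $\Psi(v)$ be the infimum of $\mathcal F$ over films with $|E|=v$.

The main theorem is [MNR, Theorem 1.6].

**Theorem A.** *Let $(K_*,E_*)$ minimize $\Psi(v)$, with $v>0$ and $P(E_*;\Omega)>0$. There is a minimizer $(K,E)$ with $|E\Delta E_*|=0$ and $K=K_*\setminus E_*^{(1)}$ a.e., such that $K$ is closed and rectifiable, $E$ is open, both are bounded, $K\cup E$ spans, and*
$$K\cap E^{(1)}=\emptyset,\qquad \Omega\cap\partial E=\Omega\cap\overline{\partial^*E}\subset K.$$
*Put $\Gamma=\Omega\cap\partial E\setminus\partial^*E$. There are $\lambda\in\mathbb R$ and a closed set $\Sigma\subset K$ with the following properties.*

*(i) $\Sigma$ is empty if $n\le6$ and locally finite if $n=7$. If $n\ge8$, then $\mathcal H^s(\Sigma)=0$ for all $s>n-7$.*

*(ii) $\partial^*E\setminus\Sigma$ is a smooth hypersurface with mean curvature $\lambda$ with respect to $\nu_E$.*

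*(iii) $K\setminus(\partial E\cup\Sigma)$ is a smooth minimal hypersurface.*

*(iv) If $x\in\Gamma\setminus\Sigma$, then $\lambda<0$. In a suitable cylinder $\{|y|<r,\ |t|<r\}$ centred at $x$, the set $K$ is the union of the graphs of two $C^{1,1}$ functions $u_1\le u_2$ that are tangent at $x$. There $E=\{u_1(y)<t<u_2(y)\}\neq\emptyset$, and $\partial^*E$ is the part of the graphs over $\{u_1<u_2\}$.*

*(v) $\Gamma=\Gamma_{\rm reg}\sqcup\Gamma_{\rm sing}$. The set $\Gamma_{\rm reg}$ is relatively open in $\Gamma$ and is locally an $(n-1)$-dimensional $C^{1,\beta}$ manifold for some $\beta\in(0,1)$. The set $\Gamma_{\rm sing}$ is $(n-1)$-rectifiable, with locally finite $\mathcal H^{n-1}$ measure in $\Omega$. If $x\in\overline{\Gamma_{\rm reg}}\cap\Gamma\setminus\Sigma$, the set $\{u_1=u_2\}$ in (iv) has nonempty interior.*

In [MNR], $\Gamma_{\rm sing}$ is partitioned into locally $\mathcal H^k$-rectifiable sets, $0\le k\le n-1$. This is equivalent to the assertion in (v).

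**Three necessary corrections.** The statement in [MNR] is false as printed in three details, which are corrected above.

1. It says that $K=K_*$ a.e. But any surface inside $E_*^{(1)}$ can be added to $K_*$ at no cost.
2. Its proof infers $P(E_*;\Omega)>0$ from $v>0$. This is valid when $\Omega$ is connected. If $P(E_*;\Omega)=0$, the conclusion can fail (Example 2).
3. It says that $\{u_1=u_2\}$ has nonempty interior at every point of $\Gamma\setminus\Sigma$. In fact the two sheets can touch at a single point (Example 1).

We also prove the compactness theorem [MNR, Theorem 1.4], as Theorem B below, and the existence and convergence statements of [MNR, Theorem 1.5], as Theorem C.

### Previous work and what is new

Homotopic spanning is due to Harrison and Pugh [HP]; see also [DGM]. King, Maggi and Stuvard constructed generalized minimizers of positive volume and proved regularity of their dry parts [KMS1, KMS2]. The only earlier proof of Theorem A that I know is the one in [MNR]. The small-volume limit is studied further in [MNR2]. Analogues for clusters, which have no spanning constraint, are due to Novack [N] and Wellington [We].

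We keep the overall plan of [MNR], which is to show that the components of the gas almost minimize perimeter. The simplifications are as follows.

* **No essential partitions.** Sections 2–5 of [MNR] develop a decomposition theorem, a compactness theorem for infinite partitions, and a slicing argument. Lemma 1 and the short proof of Theorem B replace them.
* **Two comparisons.** Before proving almost minimality, [MNR] use four preliminary competitors and a representation formula for the energy. We merge all gas components but one into a single set. One preliminary comparison and a pointwise inequality then suffice (Lemmas 5 and 6). The choice of liquid region in Lemma 6 is theirs.
* **No two-membranes theorem.** We get $C^{1,1}$ regularity from linear estimates, without Silvestre's theorem [Sil] or the further competitor used to apply it.

Lemmas 2 and 3 shorten Appendices A and C of [MNR]; the rerouting idea comes from [DGM]. Lemma 4 and Theorem C follow standard arguments also used in [MNR]. No result of [MNR] is assumed.

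Our two appendices have no counterpart in [MNR]. The first proves the local finiteness in (v), including near $\Sigma$, where their argument does not apply. The second gives the counterexamples.

### Tools

All of the following are also used in [MNR].

**(T1)** The basic theory of $BV$ functions and sets of finite perimeter [AFP, M]. In particular, $A$ has finite perimeter in an open set where $\mathcal H^n(\partial^eA)<\infty$ (Federer's criterion [F, 4.5.11]). For sets of finite perimeter, $\partial^eA=\partial^*A=A^{(1/2)}$ a.e., and
$$\partial^*(A\Delta A')=\partial^*A\,\Delta\,\partial^*A'\quad\text{a.e.}\tag{2}$$

**(T2)** The monotonicity formula [Sim, §17]. Let $\mu$ be the weight of an integer rectifiable $n$-varifold in $\Omega$ with mean curvature bounded by $H$. Then $\mu(B_r(x))\ge e^{-Hr}\omega_nr^n$ whenever $x\in\operatorname{spt}\mu$ and $B_r(x)\subset\Omega$.

**(T3)** The regularity of almost minimizers [M, Chapters 21–28]. Suppose that $\partial U=\operatorname{spt}D1_U$ in a ball $B$, and that $P(U;B)\le P(V;B)+\Lambda|U\Delta V|$ whenever $U\Delta V\Subset B$. Then $B\cap\partial U$ is a $C^{1,1/4}$ hypersurface outside a relatively closed set $\operatorname{Sing}U$ of the size stated in (i). For fixed $\Lambda$, sequences of such sets subconverge to such a set. Near regular points of the limit, their boundaries are graphs with uniform $C^{1,1/4}$ bounds.

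**(T4)** Linear elliptic estimates [GT], and Caffarelli's free boundary theorem in the form [FGS, Theorem 1.1]. Let $w\ge0$ solve $\operatorname{div}(\mathbb A\nabla w)=f1_{\{w>0\}}$, where $\mathbb A$ is Lipschitz, symmetric and uniformly elliptic and $f>0$ is constant. The points of $\partial\{w>0\}$ at which $w$ blows up to a half-space solution form a relatively open set, which is locally a $C^{1,\beta}$ hypersurface. The other points form strata $S_0,\dots,S_{n-1}$, and $S_k$ is covered by countably many $k$-dimensional $C^1$ manifolds.

## 2. Three lemmas on spanning

Points in the bulk of a set always have witnesses. Indeed, suppose $T\setminus F^{(0)}\subset S$ a.e., and let $J$ be a half-circle ending at $s$. Then
$$F\cap\Phi(J\times\mathbb D)\ \text{ is a witness for every }x\in T_s\cap F^{(1)},\tag{3}$$
since this set has density $1/2$ at $x$ and density $0$ on $F^{(0)}$.

Given $T$ and $s$, a *$K$-cut* is a set $A\subset T$ of finite perimeter in $T$ with $\partial^*A\subset K\cup T_s$ a.e. By (2), symmetric differences of $K$-cuts are $K$-cuts.

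**Lemma 1.** *For a pair $(K,E)$ with $\mathcal H^n(K)<\infty$, the following are equivalent.*

*(a) $(K,E)$ is a film.*

*(b) For every tube and almost every $s$, the reduced boundaries of countably many $K$-cuts cover almost all of $T_s\cap E^{(0)}$.*

*(c) For every tube and almost every $s$, each Borel set $G\subset T_s\cap E^{(0)}$ admits a $K$-cut $A$ with $\mathcal H^n(G\cap\partial^*A)\ge\frac14\mathcal H^n(G)$.*

*In particular, deleting the purely unrectifiable part of $K$ from a film leaves a film.*

*Proof.* By exhaustion, (b) holds as soon as every $G\subset T_s\cap E^{(0)}$ of positive measure meets the reduced boundary of some cut in positive measure. Thus (c) implies (b).

Assume (a), and take such a $G$. Choose $x\in G$ that has a witness $A_0$ and at which $(K\cup T_s)\setminus G$ has $\mathcal H^n$-density zero. Almost every point of $G$ qualifies. Put $A=A_0\setminus E$. Since
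$$\partial^eA\subset\partial^eE\cup(E^{(0)}\cap\partial^eA_0),$$
Federer's criterion shows that $A$ is a $K$-cut. Also $x\in\partial^eA$, so the continuous function $r\mapsto|A\cap B_r(x)|/|B_r|$ stays away from $0$ and $1$ along some sequence $r\to0$. By the relative isoperimetric inequality, $\partial^*A$ has positive upper $\mathcal H^n$-density at $x$. Hence $\mathcal H^n(G\cap\partial^*A)>0$, and (b) follows.

Assume (b). The cuts are witnesses for a.e. point of $T_s\cap E^{(0)}$, and (3) with $F=E$ handles $T_s\cap E^{(1)}$. By Fubini's theorem, $T_s\cap\partial^eE$ is null for almost every $s$. This gives (a).

For (c) we use the familiar averaging argument for large cuts in graphs. Choose finitely many cuts whose boundaries cover half of $G$, and let $A$ be the symmetric difference of a uniformly random subfamily. By (2), a.e. covered point lies in $\partial^*A$ with probability $1/2$. So some choice of $A$ satisfies (c).

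The last assertion follows from (b), because reduced boundaries are rectifiable. ∎

**Lemma 2.** *A closed set $S$ spans if and only if it meets every loop of $\mathcal C$.*

*Proof.* If $S$ misses a loop of $\mathcal C$, it misses a thin tube $T$ around that loop. A witness would then be a nontrivial set with zero perimeter in the connected open set $T\setminus T_s$, which is impossible.

Conversely, suppose $S$ meets every loop of $\mathcal C$. For almost every $s$, a.e. point of $T_s\cap S$ lies in $S^{(1)}$, and (3) applies with $F=S$.

Let $x\in T_s\setminus S$. Suppose the two sides of $T_s$ at $x$ lie in the same component of $T\setminus(S\cup T_s)$. Then a short segment crossing $T_s$ at $x$ closes up to a polygon in $T\setminus S$ that meets $T_s$ only at $x$. Erase its subloops and round its corners. The result is an embedded loop that misses $S$ and, suitably oriented, is homotopic to the core of $T$. This is a contradiction. So the two sides lie in different components, and either component is a witness for $x$. ∎

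For a closed set $S$ and a ball $B\Subset\Omega$, call the components of $B\setminus S$ *chambers*.

**Lemma 3.** *Let $S$ be closed and spanning, and let $B'\Subset B$ be a ball. Let $U$ be a chamber and $R$ the union of all the others. Then $S'=(S\setminus B')\cup(B'\cap\partial R)$ spans.*

*Proof.* We have $S'=S\setminus O$, where $O=B'\setminus\overline R$. Thus $S'$ is closed, and $B\setminus S'$ is the disjoint union of the open sets $R$ and $U\cup O$.

Suppose $\gamma\in\mathcal C$ misses $S'$. We may take $\gamma$ transversal to $\partial B$. It is not contained in $B$, since it would then be homotopic to a small circle in $U$. So $\gamma\cap B$ consists of finitely many arcs, each lying in $R$ or in $U\cup O$. Only arcs of the second kind can meet $S$, and near their endpoints they lie in $U$. Replace each of them by an arc in $U$ with the same endpoints. The new loop misses $S$, and it is homotopic to $\gamma$ because $B$ is convex.

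The new loop can be chosen embedded. For $n\ge2$, use general position. For $n=1$, join all the endpoints by a polygonal tree in $U$ that has them as leaves. A thin neighbourhood of the tree in $\overline B$ is a disc, and the endpoints occur on its boundary in the same cyclic order as on $\partial B$. The old arcs were disjoint, so the new ones can be drawn disjointly in this disc.

This contradicts Lemma 2 for $S$. Hence $S'$ meets every loop of $\mathcal C$, and so it spans. ∎

## 3. Chambers almost minimize perimeter

By Lemma 2, $\Psi(0)\le2\ell$. Adding a ball of liquid shows that $\Psi(v)<\infty$ for all $v$.

**Lemma 4.** *Let $(K_*,E_*)$ minimize $\Psi(v)$, $v\ge0$, and put $\mu=\mu_{K_*,E_*}$ and $K=\Omega\cap\operatorname{spt}\mu$. Then $K$ is bounded, rectifiable, and equal a.e. to $K_*\setminus E_*^{(1)}$. There is a bounded open set $E\subset\Omega\setminus K$ with $|E\Delta E_*|=0$ and $\Omega\cap\partial E\subset K$. The pair $(K,E)$ is a minimizer, and $S=K\cup E$ is closed and spans. For some $\lambda\in\mathbb R$,*
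$$\int\operatorname{div}^KX\,d\mu=\lambda\int_{\partial^*E}X\cdot\nu_E\,d\mathcal H^n\qquad\text{for all }X\in C_c^\infty(\Omega;\mathbb R^{n+1}).\tag{4}$$

*Proof.* Deleting $K_*\cap E_*^{(1)}$ affects neither energy nor spanning. The remaining set $K_1$ has finite measure, and it is rectifiable by Lemma 1 and minimality.

Flows of compactly supported vector fields map tubes to tubes, hence films to films. The Lagrange multiplier rule gives (4) for $(K_1,E_*)$. (If $P(E_*;\Omega)=0$, all these flows preserve the volume, and we take $\lambda=0$.) The lower bound (T2) now shows that $K=K_1$ a.e. Since $\mu$ is finite and $W$ is compact, it also shows that $K$ is bounded.

The function $1_{E_*}$ is essentially constant on each component of $\Omega\setminus K$. Let $E$ be the union of the components where it equals $1$. Then $\Omega\cap\partial E\subset K$, so $S$ is closed and equals $\Omega\cap(K\cup E^{(1)})$. Finally, $E$ is bounded because it has finite volume and bounded boundary. ∎

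In the rest of this section and in Section 4, $(K,E)$ is as in Lemma 4 and $P(E;\Omega)>0$.

Every point of $\Omega$ is the centre of a ball $B\Subset\Omega$ for which some field $Y\in C_c^\infty(\Omega\setminus\overline B;\mathbb R^{n+1})$ has $\int_E\operatorname{div}Y=1$. Flowing along $Y$ for time $t$ changes the volume by $t+o(t)$ and the energy by $O(t)$, whatever is done inside $B$. So, after shrinking $B$, there is $\Lambda$ such that
$$\mathcal F(K,E)\le\mathcal F(K',E')+\Lambda|E\Delta E'|\tag{5}$$
for every film $(K',E')$ that agrees with $(K,E)$ outside $B$.

Let $I(m)=c_nm^{n/(n+1)}$ be the perimeter of a ball of volume $m$. Shrink $B$ further so that $\Lambda m\le I(m)/2$ for $m\le|B|$. Any union $R$ of chambers has $B\cap\partial R\subset K$, and hence has finite perimeter in $B$.

**Lemma 5.** *If $R$ is a union of chambers, $x\in\overline R$ and $B_\rho(x)\Subset B$, then $|R\cap B_\rho(x)|\ge c(n)\rho^{n+1}$.*

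*Proof.* Put $F=R\cap B_\rho(x)$ and $m(\rho)=|F|>0$. Fill $F$ with liquid. The pair $(K\cup\partial^*F,E\cup F)$ is a film, because the spanning set has only grown.

By (1), the energy density drops by $1$ on $\partial^*F\cap K$, rises by $1$ on $\partial^*F\setminus K$, and rises nowhere else. Moreover $\partial^*F\setminus K\subset R\cap\partial B_\rho(x)$. So (5) gives, for almost every $\rho$,
$$I(m)\le P(F)\le2\,\mathcal H^n(\partial^*F\setminus K)+\Lambda m\le2m'+I(m)/2.$$
Integrating $m'\ge I(m)/4$ proves the claim. ∎

**Lemma 6.** *Let $U$ be a chamber, let $B'\Subset B$ be a ball, and let $V$ have finite perimeter in $B$, with $U\Delta V\Subset B'$. Then*
$$P(U;B')+2\,\mathcal H^n(B'\cap K\cap U^{(1)})\le P(V;B')+\Lambda|U\Delta V|.$$

*Proof.* Let $R$ be the union of the other chambers, and put
$$E'=E\,\Delta\,U\,\Delta\,V,\qquad K'=(K\setminus B')\cup\big(B'\cap(\partial R\cup\partial^*V)\big).$$
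Up to Lebesgue null sets, $E$, $U$ and $R$ partition $B$, and therefore $B\setminus E'=R\Delta V$. By (2), $\partial^*E'=\partial^*R\,\Delta\,\partial^*V$ a.e. in $B'$, so $(K',E')$ is a pair. It is a film because $K'\cup(E')^{(1)}$ contains the set $S'$ of Lemma 3.

The energy outside $B'$ is unchanged. Almost everywhere in $B'$, the old energy density satisfies
$$2(\theta_U+\theta_R)1_K\ \ge\ 1_{\partial^*U}+2\cdot1_{K\cap U^{(1)}}+2\theta_R1_{\partial R}.$$
We claim that the new one satisfies
$$2\theta_{R\Delta V}1_{K'}\ \le\ 1_{\partial^*V}+2\theta_R1_{\partial R}.$$
By Lemma 5, $\theta_R\in\{\frac12,1\}$ a.e. on $B'\cap\partial R$. So the right side is a positive integer a.e. on $B'\cap K'$, while the left side is at most $2$. The right side equals $1$ only on $\partial^*R\,\Delta\,\partial^*V$, and there the left side equals $1$ too. This proves the claim.

Insert both inequalities in (5) and cancel the common term. ∎

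## 4. Proof of Theorem A

**Step 1: the chambers bound $K$.** Every point of $K\cap B$ lies in the closure of $B\setminus S$. Otherwise $E$ would have full measure near that point, and $\mu$ would vanish there. Lemma 5 with $R=B\setminus S$ therefore gives $K\cap E^{(1)}=\emptyset$. It follows that near a point of $\Omega\cap\partial E$, both $E$ and its complement have positive volume, so the point lies in $\overline{\partial^*E}$. With Lemma 4, this proves the assertions preceding (i).

Lemma 5 also shows that each compact subset of $B$ meets only finitely many chambers. Hence $K\cap B=B\cap\bigcup_U\partial U$.

Taking $V=U$ in Lemma 6 gives $\mathcal H^n(B\cap K\cap U^{(1)})=0$. Since $B\cap\partial U\subset\operatorname{spt}\mu$, the set $U$ cannot have full measure near a point of $B\cap\partial U$. Thus $\partial U=\operatorname{spt}D1_U$ in $B$, and by Lemma 6, (T3) applies to every chamber.

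**Step 2: one graph or two.** Write $\mathcal Mu=\operatorname{div}\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)$. Outside $\operatorname{Sing}U$, the set $\partial U$ is locally the graph of some $u\in C^{1,1/4}$. Varying $u$ in Lemma 6 gives $|\mathcal Mu|\le\Lambda$ weakly. Difference quotients and $L^p$ estimates then give $u\in W^{2,p}_{\rm loc}$ for all $p<\infty$.

Let $x\in K\cap B$ lie in no $\operatorname{Sing}U$. Each chamber adjacent to $x$ has density $1/2$ there, so there are one or two of them. Accordingly, in a small cylinder centred at $x$, one of the following holds.

* **(I)** $K$ is one such graph, and $E$ is the region on one side of it.
* **(II)** $K$ is the union of two such graphs $u_1\le u_2$, with $u_i(0)=0$ and $\nabla u_i(0)=0$, and $E$ is the region between them.

Let $\Sigma$ be the set of points of $K$ that admit neither description. It is closed and locally contained in a finite union of sets $\operatorname{Sing}U$. This proves (i).

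In case (II), $E$ has density zero at the contact points. So $\partial^*E$ is the part of the graphs over $\{u_1<u_2\}$, and $\mu$ is the sum of the area measures of the two graphs. Points of $\partial^*E\setminus\Sigma$ are thus of type (I). Points of $K\setminus(\partial E\cup\Sigma)$ are of type (II) with $u_1\equiv u_2$ near $0$. Equation (4) and elliptic regularity give (ii) and (iii).

**Step 3: the equations at a transition point.** A point $x\in\Gamma\setminus\Sigma$ is of type (II), and near it $\Gamma$ is the graph of $u_1$ over $\partial\{w>0\}$, where $w=u_2-u_1$.

Testing (4) with vertical fields gives $\mathcal Mu_1+\mathcal Mu_2=0$ on the whole disc, and $\mathcal Mu_2=-\lambda$ on $\{w>0\}$. On $Z=\{w=0\}$ we have $\nabla w=0$, and $D^2w=0$ almost everywhere. Hence $\mathcal Mu_1=\mathcal Mu_2=0$ almost everywhere on $Z$, and
$$\mathcal Mu_2=-\mathcal Mu_1=-\lambda1_{\{w>0\}}.\tag{6}$$
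Let $a(p)$ be the Hessian of $\sqrt{1+|p|^2}$, and put $\mathbb A=\int_0^1a(\nabla u_1+t\nabla w)\,dt$. Then
$$\operatorname{div}(\mathbb A\nabla w)=-2\lambda1_{\{w>0\}}.\tag{7}$$
If $\lambda\ge0$, then $w$ is a nonnegative supersolution with $w(0)=0$, so $w\equiv0$. This contradicts $x\in\partial E$. Thus $\lambda<0$.

**Step 4: $C^{1,1}$ regularity.** As in [WZ], the point is that $\sigma=u_1+u_2$ is smoother than either sheet. Shrink the cylinder and rescale it to unit size, so that $|\lambda|\le1$ and $[\nabla u_i]_{C^{0,1/4}}\le1$. The following estimates hold on successively smaller discs about $0$, with constants depending only on $n$.

By (6) and $L^p$ estimates, the $u_i$ are bounded in $C^{1,3/4}$. With $a_\pm=\frac12\big(a(\nabla u_2)\pm a(\nabla u_1)\big)$, equation (6) reads
$$a_+:D^2\sigma=-a_-:D^2w,\qquad a_+:D^2w=-2\lambda1_{\{w>0\}}-a_-:D^2\sigma.\tag{8}$$

Let $d=\operatorname{dist}(y,Z)>0$. On the disc $\mathbb D_d(y)$, each $\partial_ku_i$ solves $\operatorname{div}(a(\nabla u_i)\nabla\partial_ku_i)=0$ and has oscillation at most $Cd^{3/4}$. Interior Schauder estimates give, at $y$,
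$$|D^2u_i|\le Cd^{-1/4},\qquad|D^3u_i|\le Cd^{-5/4}.$$
Since $a_-=0$ on $Z$, we also have $|a_-|\le Cd^{3/4}$. So $g=a_-:D^2w$, taken to be zero on $Z$, satisfies $|g|\le Cd^{1/2}$ and $|\nabla g|\le Cd^{-1/2}$. Hence $g\in C^{0,1/2}$, and the first equation in (8) gives $\sigma\in C^{2,1/2}$.

The right side of the second equation is therefore bounded in $C^{0,1/2}(\mathbb D_d(y))$. Harnack's inequality for (7), centred at a nearest point of $Z$, gives $w\le Cd^2$ on $\mathbb D_d(y)$. Schauder's estimate now yields $|D^2w(y)|\le C$. Thus $w$ and $\sigma$ are $C^{1,1}$, which proves (iv).

**Step 5: the transition set.** Now $\mathbb A$ is Lipschitz, so (T4) applies to (7). Cover $\Gamma\setminus\Sigma$ by countably many cylinders. Let $\Gamma_{\rm reg}$ consist of the points that lie, in some cylinder, over a point with half-space blow-up. It is relatively open and locally a $C^{1,\beta}$ manifold. The rest of $\Gamma$ is covered by the lifted strata $S_k$ and the $\mathcal H^{n-1}$-null set $\Sigma$, so it is countably $(n-1)$-rectifiable. Local finiteness of its measure is checked in Appendix A.

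The maximum principle, applied to $w-c|\lambda|\,|\cdot-y|^2$ in $\{w>0\}$, gives the usual nondegeneracy estimate
$$\sup_{\mathbb D_\rho(y)}w\ge c|\lambda|\rho^2\qquad\text{for }y\in\overline{\{w>0\}}\text{ and small }\rho.\tag{9}$$
So $w$ vanishes on open sets arbitrarily close to any point with half-space blow-up. This gives the last assertion of (v). ∎

## 5. Compactness and existence

**Theorem B.** *Here $W$ may be any closed subset of $\mathbb R^{n+1}$. Let $(K_j,E_j)$ be pairs with $\sup_j\mathcal H^n(K_j)<\infty$. Suppose that $E_j\to E$ in $L^1_{\rm loc}(\Omega)$ and*
$$\mu_j:=\mathcal H^n\llcorner\partial^*E_j+2\,\mathcal H^n\llcorner(K_j\setminus\partial^*E_j)\overset{*}{\rightharpoonup}\mu .$$
*Let $K$ be the union of $\partial^*E$ and the set where the lower $n$-density of $\mu$ is at least $2$. Then*
$$\mu\ge\mathcal H^n\llcorner\partial^*E+2\,\mathcal H^n\llcorner(K\setminus\partial^*E).$$
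*If every $(K_j,E_j)$ is a film, so is $(K,E)$. If every $K_j$ spans, so does $K$.*

To obtain [MNR, Theorem 1.4], first replace $K_j$ by its rectifiable part, using Lemma 1. For the bulk version, also delete $K_j\cap E_j^{(1)}$.

*Proof.* The inequality follows from lower semicontinuity of perimeter and the density comparison theorem.

Suppose the pairs are films, and fix a tube $T$. After passing to a subsequence, almost every $s$ has three properties: Lemma 1(c) holds for all $j$, $\mu(\overline{T_s})=0$, and $1_{E_j^{(0)}}\to1_{E^{(0)}}$ a.e. on $T_s$. Fix such an $s$ and a Borel set $G\subset T_s\cap E^{(0)}$. There are $K_j$-cuts $A_j$ with
$$\mathcal H^n(G\cap\partial^*A_j)\ge\tfrac14\mathcal H^n(G\cap E_j^{(0)})\longrightarrow\tfrac14\mathcal H^n(G).\tag{10}$$
Their perimeters are bounded, so $A_j\to A$ in $L^1(T)$ along a subsequence.

By (2), $|D1_{A_j}|+|D1_{A_j\Delta E_j}|\le\mu_j$ in $T\setminus T_s$. Hence $|D1_A|+|D1_{A\Delta E}|\le\mu$ there. By (2) again, $\mu\ge2\mathcal H^n$ on the rectifiable set $\partial^*A\setminus(\partial^*E\cup T_s)$, which therefore lies a.e. in $K$. So $A$ is a $K$-cut.

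Let $N_\varepsilon$ be the union of the slices $T_t$ with $|t-s|<\varepsilon$. The one-sided traces $f^\pm$ on $T_s$ of a function $f\in BV(T)$ satisfy
$$\int_{T_s}|f^\pm|\le C\,|Df|(N_\varepsilon\setminus T_s)+\frac C\varepsilon\int_{N_\varepsilon}|f|.$$
For $f=1_{A_j}-1_A$, the upper limit of the right side is at most $2C\mu(\overline{N_\varepsilon})$, which tends to $0$ with $\varepsilon$. So the traces converge in $L^1(T_s)$.

We have $|1_A^+-1_A^-|=1_{\partial^*A}$ a.e. on $T_s$, and likewise for $A_j$. Thus (10) gives $\mathcal H^n(G\cap\partial^*A)\ge\frac14\mathcal H^n(G)$. By Lemma 1, $(K,E)$ is a film.

If every $K_j$ spans, apply Lemma 1 to $(K_j,\emptyset)$ and $(K,\emptyset)$ instead, with arbitrary $G\subset T_s$. The passage to the limit is unchanged. ∎

**Theorem C.** *For every $v\ge0$, $\Psi(v)$ has a minimizer, and $\Psi(0)=2\ell$. If $v_j\to0$, then $\Psi(v_j)\to2\ell$, and the energy measures of minimizers subconverge to $2\mathcal H^n\llcorner S$ for a minimizer $S$ of $\ell$.*

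*Proof.* Adding a ball that moves to infinity shows that $\Psi(v+t)\le\Psi(v)+I(t)$.

Take a minimizing sequence with $K_j\cap E_j^{(1)}=\emptyset$. Along a subsequence, Theorem B gives a limit film $(K,E)$, with $1_{E_j}\to1_E$ Lebesgue-almost everywhere. Put $t=v-|E|\ge0$. For almost every large $r$, the isoperimetric inequality gives
$$\mathcal F(K_j,E_j)\ge\mu_j(B_r)+I(|E_j\setminus B_r|)-\mathcal H^n(E_j\cap\partial B_r).$$
Let $j\to\infty$. Then let $r\to\infty$ along radii with $\mathcal H^n(E\cap\partial B_r)\to0$. We get
$$\mathcal F(K,E)+I(t)\le\Psi(v)\le\Psi(|E|)+I(t).$$
So $(K,E)$ minimizes $\Psi(|E|)$, and by Lemma 4 we may take it bounded. Adding a distant ball of volume $t$ gives a minimizer for $\Psi(v)$.

For $v=0$, Lemma 4 gives a closed minimizer, so $\Psi(0)=2\ell$ by Lemma 2.

If $v_j\to0$, Theorem B applied to minimizers gives a spanning set $K$ with $2\mathcal H^n\llcorner K\le\mu$. Hence
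$$2\ell\le2\mathcal H^n(K)\le\mu(\Omega)\le\liminf\Psi(v_j)\le\limsup\Psi(v_j)\le2\ell.$$
Equality holds throughout, and Lemma 4 gives a closed representative $S$ of $K$. ∎

## Appendix A. The set $\Gamma$ has locally finite measure

**Away from $\Sigma$.** We adapt Caffarelli's argument [C]. Use the normalization of Step 4, and divide $w$ by $2|\lambda|$. Then $X=\mathbb A\nabla w$ satisfies $\operatorname{div}X=1_{\{w>0\}}$. Harnack's inequality and $L^p$ estimates give $\|w\|_{W^{2,2}}\le C$ and $|\nabla w|\le C\operatorname{dist}(\cdot,Z)$ near $0$.

Let $h(p)=\sqrt{\varepsilon^2+|p|^2}$, let $\eta\ge0$ be a cutoff function, and put $\phi=\eta\,\nabla h(\nabla w)$. Since $\phi$ vanishes on $Z$,
$$0=\int\operatorname{div}\phi=\int\operatorname{div}X\,\operatorname{div}\phi=\int\sum_{i,k}\partial_kX_i\,\partial_i\phi_k.$$
Expand the last integrand, using $|\nabla h|\le1$ and $|p|\,|D^2h(p)|\le C$. This gives
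$$\int\eta\,\operatorname{tr}\big(\mathbb A\,D^2w\,D^2h(\nabla w)\,D^2w\big)\le C,$$
with a nonnegative integrand. On $\{w>0,\ |\nabla w|\le\varepsilon\}$ we have $D^2h\ge c/\varepsilon$, and for small $\varepsilon$ the equation gives $|D^2w|\ge c$. So this set has volume at most $C\varepsilon$ near $0$.

By (9) and the gradient bound, each disc of radius $\rho$ centred on $\partial\{w>0\}$ contains volume at least $c\rho^n$ of $\{w>0,\ |\nabla w|\le C\rho\}$. Thus at most $C\rho^{1-n}$ such discs are disjoint. Undoing the scaling gives
$$\mathcal H^{n-1}(\Gamma\cap B_{cr}(x))\le Cr^{n-1},\tag{11}$$
with dimensional constants. This holds whenever (II) holds at $x\in\Gamma$ with a radius $r$ such that $|\lambda|r\le1$ and $r^{1/4}[\nabla u_i]_{C^{0,1/4}}\le1$. It settles the case $n\le6$.

**Near $\Sigma$.** Fix $B'\Subset B$. Put $\Gamma_\delta=\{x\in\Gamma:\operatorname{dist}(x,\Sigma)\ge\delta\}$ and
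$$M_\delta=\sup\big\{r^{1-n}\mathcal H^{n-1}(\Gamma_\delta\cap B_r(x)):B_{2r}(x)\subset B'\big\}.$$
By (11) and compactness, $M_\delta<\infty$. Since $\mathcal H^{n-1}(\Sigma)=0$, it suffices to bound $M_\delta$ as $\delta\to0$.

Suppose $M_\delta\to\infty$. Choose balls attaining at least $M_\delta/2$, and rescale them to $B_1$. By (T3), the finitely many rescaled chambers subconverge in $B_2$. Cover the singular points of the limits in $\overline B_1$ by finitely many balls centred in $\overline B_1$, with radii $\rho_k<1/2$ and $\sum\rho_k^{n-1}<1/4$. In these balls the rescaled $\Gamma_\delta$ has measure at most $M_\delta/4$.

On the rest of $\overline B_1$, (T3) makes the two sheets through each point of $\Gamma_\delta$ nearly flat graphs at a scale independent of $\delta$. Lemma 5 excludes other chambers between them. So (11) bounds the measure there by a constant $C'$ independent of $\delta$. Hence $M_\delta/2\le M_\delta/4+C'$, a contradiction. ∎

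## Appendix B. Two counterexamples

These planar examples justify corrections 2 and 3. They are not used in the proofs above.

**Example 1: an isolated contact point.** For small $\kappa>0$, put $m_0(x)=\kappa^{-1}-\sqrt{\kappa^{-2}-x^2}$ and $h=m_0(1)$. Let $Q_\pm=\{1<\pm x<4,\ |y|<1\}$. Let $W$ be $\partial Q_+\cup\partial Q_-$ with the two windows $\{\pm1\}\times(-h,h)$ removed. Let $\mathcal C$ be generated by a loop around $\overline{Q_+}$.

The set
$$E_0=Q_+\cup Q_-\cup\{|x|\le1,\ |y|<m_0(x)\}$$
and its boundary in $\Omega$ form a film whose two sheets touch only at the origin. Its energy is $2L(m_0)=4+O(\kappa^2)$, where $L$ denotes graph length over $(-1,1)$. We show that it is a minimizer.

Let $(K,E)$ be a minimizer of volume $|E_0|$, as in Lemma 4. For $|x|<1$, let $2m(x)$ be the length of the vertical section of $E$. Every vertical line in this strip meets $K\cup E$. So almost every such line meets $K$ at least twice, counted with multiplicity. The measures $|\nu_y|\mu$ and $|\nu_x|\mu$ therefore project to measures dominating $2\,dx$ and $2|Dm|$. Consequently
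$$\mathcal F(K,E)\ge2L(m)+p,\qquad p:=P(E;\Omega\cap\{|x|\ge1\}).$$
It follows that $p=O(\kappa^2)$ and that $m$ has total variation $O(\kappa)$.

Apply the relative isoperimetric and trace inequalities in $Q_\pm$ and in $\{\pm x>1\}\setminus\overline{Q_\pm}$. In each of these domains, $1_E$ is within $Cp$ of the constant $0$ or $1$, both in $L^1$ and in trace. In the unbounded ones the constant is $0$. Hence $m(\pm1)\le1+Cp$, and the strip holds volume at most $4+O(\kappa)$.

Since $|E|>12$, the constant is $1$ in both rectangles. Thus $m(\pm1)\ge h-Cp$ and $\int(m-m_0)\le Cp$. Since $m_0'/\sqrt{1+m_0'^2}=\kappa x$, convexity and integration by parts give
$$L(m)-L(m_0)\ge\kappa\Big[m(1)+m(-1)-2h-\int(m-m_0)\Big]\ge-C\kappa p.$$
For small $\kappa$, it follows that $\mathcal F(K,E)\ge2L(m_0)$.

**Example 2: all the liquid in a sealed container.** Let $p_1,p_2,p_3$ be the cube roots of unity. Let $Q$ be a disc of large area $v$, at distance more than $10$ from the origin. Put $W=\{p_1,p_2,p_3\}\cup\partial Q$, and let $\mathcal C$ consist of the loops that separate some two of the $p_k$. Let $Y$ be the union of the segments $[0,p_k)$.

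The film $(Y,Q)$ has energy $6$ and a dry triple junction, so it violates (i) or (iii). We show that it is a minimizer.

First, suppose a closed curve $\gamma$ has all the $p_k$ in its convex hull and encloses area $\alpha$. We claim that
$$\operatorname{length}\gamma\ge6-3^{1/4}\sqrt\alpha.\tag{12}$$
Choose $q_k\in\gamma$ with $p_k\cdot q_k\ge1$. For $\{i,j,k\}=\{1,2,3\}$, let $\gamma_k$ be the arc between $q_i$ and $q_j$, and let $t_k=p_k\cdot z_k$ be the maximum of $p_k\cdot z$ on it. Then
$$\operatorname{length}\gamma_k\ge p_i\cdot(q_i-z_k)+p_j\cdot(q_j-z_k)\ge2+t_k.$$
Put $\rho=-\frac13\sum t_k$, so that $\operatorname{length}\gamma\ge6-3\rho$. If $\rho>0$, then $\{z:p_k\cdot z>t_k\text{ for all }k\}$ is an equilateral triangle of area $3\sqrt3\rho^2$. Each $\gamma_k$ lies in the half-plane beyond one of its sides, so $\gamma$ winds around it. This gives (12).

Now suppose that a minimizer $(K,E)$, as in Lemma 4, has energy less than $6$. By spanning, one component of $K\cup E\cup W$ contains all the $p_k$. By the energy bound, it stays away from $Q$. If $P(E;\Omega)=0$, then $E=Q$ and $K$ connects the three points. Then $\mathcal H^1(K)\ge3$, a contradiction. So Theorem A applies.

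Put $a=|E\setminus Q|=|Q\setminus E|$. The relative isoperimetric inequality outside $Q$ bounds $a$ independently of $v$, so $a\le v/2$. The sharp relative isoperimetric inequality in a disc then gives $P(E;Q)\ge\sqrt{8a/\pi}$.

Adjoin to $K\cup E$ discs of small generic radius $\varepsilon$ about the $p_k$. By Theorem A, the outer boundary of the component containing them is a closed piecewise $C^1$ curve $\gamma$, which may traverse dry arcs twice. If it encloses gas of area $b$, then it encloses total area at most $a+b+O(\varepsilon^2)$. By (1) and (12),
$$\mathcal F(K,E)\ge6-3^{1/4}\sqrt{a+b}+\sqrt{4\pi b}+\sqrt{8a/\pi}-O(\varepsilon)\ge6-O(\varepsilon).$$
Letting $\varepsilon\to0$ gives a contradiction.
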